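\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{A $4n/3$ Lower Bound for Multirate Clos Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{multirate rearrangeability} problem asks how many middle switches a three-stage Clos network needs in order to carry every admissible set of unsplittable requests, when each outer switch has $n$ external links. Equivalently, it asks how many colors are needed for a weighted edge coloring of a bipartite multigraph whose edges at each vertex fit into $n$ unit bins. We raise the lower bound $5n/4$, proved by Ngo and Vu in 2003, to $\lfloor(4n+1)/3\rfloor$. Our instances are trees with parallel edges, and their weights are arbitrarily close to $1/2$. For forests with parallel edges and weights above $1/3$, we give a polynomial-time coloring with $\lceil 4n/3\rceil$ colors. This determines the worst case of that class exactly when $n\not\equiv1\pmod 3$, and to within one color otherwise. For forests with arbitrary weights we show that $3n/2+O(\log n)$ colors suffice. The optimal constant for general bipartite multigraphs is not determined here.
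\end{abstract}

\section{Introduction}

A three-stage Clos network \cite{clos} has $r$ input switches, $r$ output switches and $k$ middle switches. Each middle switch is joined to each input and output switch by a link of unit capacity. Each input and output switch also has $n$ external links of unit capacity. A request asks for some bandwidth between an external input link and an external output link, and it must pass through a single middle switch. The network is \emph{multirate rearrangeable} if it can route every set of requests that respects the capacities of the external links.

When every request has bandwidth one, K\H{o}nig's edge coloring theorem shows that $k=n$ is enough. When bandwidths vary, the two ends of a group of requests may need to pack them in incompatible ways, and more middle switches are necessary. How many more is a question that goes back to Chung and Ross \cite{chungross}. We work with its standard formulation as a coloring problem.

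\subsection{Problem Formulation}

Let $G=(V,E)$ be a bipartite multigraph with weights $w_e\in(0,1]$, and let $\delta(v)$ be the set of edges at a vertex $v$. A set of edges is \emph{feasible} if its total weight is at most one. We call $G$ \emph{$n$-packable} if every $\delta(v)$ can be partitioned into at most $n$ feasible sets, called \emph{bins}. A map $c:E\to\{1,\dots,k\}$ is a \emph{proper $k$-coloring} if
\[
\sum_{e\in\delta(v):\,c(e)=j} w_e\le 1
\qquad\text{for all } v\in V \text{ and } j\in\{1,\dots,k\}.
\]
Vertices represent outer switches, edges represent requests, bins represent external links, and colors represent middle switches.

Let $m(n,r)$ be the least $k$ such that every $n$-packable bipartite multigraph with at most $r$ vertices on each side has a proper $k$-coloring. The problem is to determine $m(n,r)$, and in particular $\sup_r m(n,r)$.

\subsection{Related Work}

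Chung and Ross \cite{chungross} conjectured that $m(n,r)\le 2n-1$. Du, Gao, Hwang and Kim \cite{du} proved an upper bound of $41n/16+O(1)$. This was lowered to $2.548n+o(n)$ by Correa and Goemans \cite{correa}, to $\lceil 2.25n\rceil$ by Feige and Singh \cite{feige}, and to $\lceil 2.2223n\rceil$ by Khan and Singh \cite{khan}. Asymptotic bounds for weighted edge coloring are also the subject of recent work by Gajjala and Khan \cite{gajjala}, which we do not use.

In the other direction, Ngo and Vu \cite{ngovu} proved a lower bound of $5n/4$ for even $n$. Their example has a set of parallel edges that one endpoint needs to spread over many colors and the other needs to concentrate in few. Our construction uses the same conflict. The new ingredient is a way to repeat it along a path, with slowly changing weights, so that almost every vertex of the path pays for it twice. Ferreira et al.\ \cite{ferreira}, who study the related problem of minimizing congestion with exactly $n$ middle switches, list $5n/4$ as the best known lower bound. We know of no later improvement.

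Sannyasi \cite{sannyasi} considered trees. He showed that $n$ colors suffice for simple trees, and that $1.693n+12$ colors suffice when parallel edges are allowed.

\subsection{Summary of Contributions}

A \emph{multiforest} is a multigraph whose underlying simple graph is a forest.

\begin{itemize}
\item[(a)] \emph{A new lower bound.} In Section~\ref{sec:lower} we prove that $m(n,r)\ge\lfloor(4n+1)/3\rfloor$ for $r\ge n$. The instances are multiforests with weights in $(1/3,2/3)$. The ratio $5/4$ is already exceeded with four switches on each side.

\item[(b)] \emph{A matching upper bound.} In Section~\ref{sec:pairs} we color every $n$-packable multiforest with weights above $1/3$ using $\lceil4n/3\rceil$ colors. Hence $4/3$ is the optimal constant for this class.

\item[(c)] \emph{Arbitrary weights.} In Section~\ref{sec:general} we show that $3n/2+O(\log n)$ colors suffice for every $n$-packable multiforest, improving the bound of \cite{sannyasi}.
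\end{itemize}

These results do not decide the Chung--Ross conjecture, and the two upper bounds apply only to multiforests.

\section{Preliminaries}

The \emph{bundle} $E_{uv}$ is the set of all edges between $u$ and $v$. A \emph{local partition} at $v$ is a partition $\Pi_v$ of $\delta(v)$ into feasible parts. A family $(\Pi_v)_{v\in V}$ is \emph{consistent} if, for all adjacent $u$ and $v$, two edges of $E_{uv}$ share a part of $\Pi_u$ exactly when they share a part of $\Pi_v$.

On a multiforest, consistency is the only requirement that links different vertices. The proof colors from the root downwards, as in \cite{sannyasi}.

\begin{lemma}\label{lem:glue}
If a multiforest has a consistent family of local partitions, each with at most $k$ parts, then it has a proper $k$-coloring.
\end{lemma}

\begin{proof}
Root each component and visit parents before their children. At each vertex $v$ we give distinct colors to the parts of $\Pi_v$. At a root any such assignment will do.

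Let $v$ have parent $u$. The only edges at $v$ that are already colored are those of $E_{uv}$. By consistency, two of them have the same color exactly when they share a part of $\Pi_v$. The parts that meet $E_{uv}$ therefore inherit well-defined, distinct colors. Give the remaining parts distinct colors not yet used at $v$.

In the end, the color classes at each vertex are the parts of its local partition, so they are feasible.
\end{proof}

We also need a rounding lemma of the kind introduced by Lenstra, Shmoys and Tardos \cite{lst}. We include the proof because our coefficients can have either sign.

\begin{lemma}\label{lem:round}
Let $(L_v)_{v\in V}$ be affine functions on $[0,1]^N$. Suppose that each variable is associated with two vertices, appears only in their functions, and has coefficients of absolute value at most one. For every $x^*\in[0,1]^N$ there is an $\hat x\in\{0,1\}^N$ with
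\[
L_v(\hat x)<L_v(x^*)+1\qquad\text{for all }v\in V.
\]
For rational data, $\hat x$ can be found in polynomial time.
\end{lemma}

\begin{proof}
Take an extreme point $x$ of the polytope
\[
\{x\in[0,1]^N: L_v(x)=L_v(x^*)\text{ for all }v\}.
\]
The coefficient columns of its fractional variables are linearly independent. Any $t$ fractional variables are therefore associated with at least $t$ vertices in total. By Hall's theorem, we can assign each fractional variable to one of its two vertices so that no vertex receives more than one.

Round each fractional variable in a direction that does not increase the function of its \emph{other} vertex. Then $L_v$ can increase only through the variable assigned to $v$, and that variable moves by less than one. The algorithm solves one linear program and one bipartite matching problem.
\end{proof}

\section{The Lower Bound}\label{sec:lower}

We place bundles of edges of weight just below $1/2$ along a path. At its left endpoint, such an edge can share a color with a heavy edge. At its right endpoint it cannot. Giving two parallel edges the same color then saves a color on the right and costs a color on the left. Summed along the path, these effects cancel, whichever coloring is chosen.

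\begin{theorem}\label{thm:lower}
For all positive integers $n$ and $r$,
\[
m(n,r)\ge n+\Bigl(1-\frac1r\Bigr)\Bigl\lfloor\frac n3\Bigr\rfloor .
\]
If $r\ge n$, then
\[
m(n,r)\ge\Bigl\lfloor\frac{4n+1}{3}\Bigr\rfloor .
\]
Both bounds are witnessed by multiforests whose weights lie in any prescribed open interval containing $1/2$.
\end{theorem}

\subsection{The Construction}

Let $s_0,\dots,s_r$ be nonnegative integers satisfying
\begin{equation}\label{eq:seq}
s_0=s_r=0,\qquad s_{i-1}+2s_i\le n\quad(1\le i\le r).
\end{equation}
Fix $0<\varepsilon<1/(6r)$. The multigraph $G(s)$ has vertices $v_1,\dots,v_r$ and $z_1,\dots,z_r$, and two kinds of edges:
\begin{itemize}
\item for $1\le i<r$, a bundle $A_i$ of $2s_i$ \emph{light} edges between $v_i$ and $v_{i+1}$, each of weight $\frac12-i\varepsilon$;
\item for $1\le i\le r$, a bundle $H_i$ of $n-s_{i-1}$ \emph{heavy} edges between $v_i$ and $z_i$, each of weight $\frac12+i\varepsilon$.
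\end{itemize}
Put $A_0=A_r=\emptyset$. All weights lie in $(1/3,2/3)$, and they tend to $1/2$ as $\varepsilon\to0$. The graph is a multiforest. Placing $v_i$ according to the parity of $i$, and $z_i$ on the opposite side, gives a bipartition with $r$ vertices on each side.

\begin{lemma}\label{lem:packable}
The multigraph $G(s)$ is $n$-packable.
\end{lemma}

\begin{proof}
Each $z_i$ has at most $n$ edges. At $v_i$, pack $A_{i-1}$ in pairs, using $s_{i-1}$ bins. Put each edge of $H_i$ in its own bin, using $n-s_{i-1}$ further bins. An edge of $A_i$ and an edge of $H_i$ have total weight exactly one, and $|A_i|\le|H_i|$ by \eqref{eq:seq}. The edges of $A_i$ can therefore be added to distinct bins of $H_i$.
\end{proof}

\subsection{Counting Colors}

\begin{lemma}\label{lem:count}
If $G(s)$ has a proper $k$-coloring, then
\[
k\ge n+\frac1r\sum_{i=1}^{r-1}s_i .
\]
\end{lemma}

\begin{proof}
All weights exceed $1/3$, so each color appears at most twice at a vertex. Let $y_i$ be the number of colors that appear twice in $A_i$. Then $y_0=y_r=0$, and $A_i$ uses exactly $2s_i-y_i$ colors.

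Consider three sets of colors at $v_i$:
\begin{enumerate}
\item the colors used on $H_i$, of which there are $n-s_{i-1}$, since two heavy edges do not fit together;
\item the $2s_{i-1}-y_{i-1}$ colors used on $A_{i-1}$;
\item the $y_i$ colors used twice on $A_i$.
\end{enumerate}
The first two sets are disjoint, because
\[
\Bigl(\frac12+i\varepsilon\Bigr)+\Bigl(\frac12-(i-1)\varepsilon\Bigr)=1+\varepsilon .
\]
The third set is disjoint from both, because no color appears three times at $v_i$. Hence
\[
k\ge n+s_{i-1}+y_i-y_{i-1}\qquad(1\le i\le r).
\]
When these $r$ inequalities are added, the terms $y_i$ cancel. Dividing by $r$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $q=\lfloor n/3\rfloor$. The choice $s_1=\dots=s_{r-1}=q$ satisfies \eqref{eq:seq}. Lemmas~\ref{lem:packable} and~\ref{lem:count} give $m(n,r)\ge n+q-q/r$, which is the first bound.

Now let $r\ge n$. If $n=3q$ or $n=3q+1$, then $q/r<1$. Since $m(n,r)$ is an integer, it is at least $n+q=\lfloor(4n+1)/3\rfloor$.

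If $n=3q+2$, then for $1\le i<r$ take $s_i=q+1$ when $i$ is odd and $s_i=q$ when $i$ is even. This also satisfies \eqref{eq:seq}. Since $r\ge n>2q+1$,
\[
\sum_{i=1}^{r-1}s_i\ge(r-1)\Bigl(q+\frac12\Bigr)>rq .
\]
Thus $m(n,r)\ge n+q+1=\lfloor(4n+1)/3\rfloor$.
\end{proof}

For short paths, other sequences do better. With $r=2$ and $s_1=n/2$, Lemma~\ref{lem:count} recovers the bound $5n/4$ of \cite{ngovu} for even $n$. With $r=4$ and $(s_1,s_2,s_3)=(n/2,n/4,3n/8)$, it gives $m(n,4)\ge41n/32$ whenever $8$ divides $n$.

\section{A Matching Upper Bound for Forests}\label{sec:pairs}

We next show that the constant $4/3$ is optimal for the class containing these instances.

\begin{theorem}\label{thm:pairs}
Let $G$ be a multiforest. Suppose that each $\delta(v)$ is given with a packing into at most $n$ bins, each containing at most two edges. Then a proper $\lceil4n/3\rceil$-coloring can be found in polynomial time. In particular, this holds for every $n$-packable multiforest with weights above $1/3$.
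\end{theorem}

The last assertion follows from the first. When all weights exceed $1/3$, no bin holds three edges, and an optimal packing at a vertex is found by maximum matching.

The two endpoints of a bundle may pair its edges differently. We split their disagreement into alternating paths and let one endpoint prevail on each path. A fractional choice costs each vertex at most one third of a color per bin, and Lemma~\ref{lem:round} makes the choice integral.

\subsection{Alternating Paths}

A nonempty bin at $u$ is \emph{single} if it has one edge, \emph{internal} if it has two parallel edges, and \emph{mixed} if it has two edges from different bundles.

For each bundle $E_{uv}$, form an auxiliary multigraph whose nodes are the edges of $E_{uv}$. Join two nodes by a \emph{$u$-link} if they form an internal bin at $u$, and by a \emph{$v$-link} if they form an internal bin at $v$. Each node has at most one link of each kind. Every component is therefore an isolated node, an alternating cycle (possibly of length two), or an alternating path with at least one link. In this section, \emph{path} means a component of the last kind. A path has two \emph{ends}, each of which is an edge of $G$ with exactly one link.

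For every path or cycle in $E_{uv}$, choose one of $u$ and $v$ as its \emph{winner}, and select all of the winner's links in that component. The selected links are disjoint feasible pairs of parallel edges. An edge is \emph{covered} if it belongs to a selected link. Every edge on a cycle or in the interior of a path is covered. An end of a path is covered exactly when its link belongs to the winner.

Define the local partition $\Pi_u$ to have the following parts:
\begin{itemize}
\item the selected links in the bundles at $u$;
\item the mixed bins at $u$ in which neither edge is covered;
\item a singleton for each remaining edge at $u$.
\end{itemize}
All parts are feasible. Two parallel edges share a part exactly when they form a selected link, so the family $(\Pi_u)$ is consistent.

For a path $P$ in $E_{uv}$, let $x_{P,u}=1$ if $u$ loses $P$, and $x_{P,u}=0$ if $u$ wins it. Since $x_{P,u}+x_{P,v}=1$, each path carries one free variable. For an end $e$ of $P$, define
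\begin{equation}\label{eq:g}
g_{u,e}(x)=
\begin{cases}
x_{P,u}/2 & \text{(i) if $e$ is in an internal bin at $u$,}\\
x_{P,u}/2 & \text{(ii) if $e$ is the only path end in a mixed bin at $u$,}\\
(1-x_{P,u})/2 & \text{(iii) if $e$ is one of two path ends in a mixed bin at $u$,}\\
0 & \text{(iv) if $e$ is in a single bin at $u$.}
\end{cases}
\end{equation}
Let $L_u(x)$ be the sum of $g_{u,e}(x)$ over all path ends $e\in\delta(u)$.

\begin{lemma}\label{lem:charge}
For every choice of winners, $|\Pi_u|\le n+L_u(x)$.
\end{lemma}

\begin{proof}
Charge an edge at $u$ the amount $1/2$ if its part has two elements, and $1$ otherwise. The total charge is $|\Pi_u|$. We show that the charge of each original bin at $u$ is at most one plus the terms $g_{u,e}$ of the path ends in that bin.

A single bin has charge at most one.

An internal bin has charge one, plus $1/2$ for each uncovered edge. An edge of this bin has a $u$-link, so it is uncovered exactly when it is an end of a path lost by $u$. Case (i) accounts for this.

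Consider a mixed bin, and let $\xi_1,\xi_2\in\{0,1\}$ indicate which of its edges are covered. Its charge is $1+|\xi_1-\xi_2|/2$. Neither edge has a $u$-link. Each is therefore either an isolated node, with indicator zero, or an end of a path $P$, with indicator $x_{P,u}$. If the bin contains no path end, its charge is one. If it contains one, the excess is the term in case (ii). If it contains two, we use
\[
\frac{|\xi_1-\xi_2|}{2}\le\frac{1-\xi_1}{2}+\frac{1-\xi_2}{2},
\]
which gives the two terms in case (iii).
\end{proof}

\subsection{A Fractional Choice of Winners}

For a path $P$ in $E_{uv}$, set
\begin{equation}\label{eq:frac}
x^*_{P,u}=
\begin{cases}
1/3 & \text{if both ends of $P$ have $u$-links,}\\
1/2 & \text{if exactly one end of $P$ has a $u$-link,}\\
2/3 & \text{if neither end of $P$ has a $u$-link.}
\end{cases}
\end{equation}
Each end has either a $u$-link or a $v$-link, so $x^*_{P,u}+x^*_{P,v}=1$.

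\begin{lemma}\label{lem:budget}
For every vertex $u$, $L_u(x^*)\le n/3$.
\end{lemma}

\begin{proof}
Give each bin at $u$ a budget of $1/3$. An internal bin that is a link of a path passes its budget to that path. A mixed bin divides its budget equally among the path ends it contains, if there are any. An end of type (ii) thus receives $1/3$, and an end of type (iii) receives $1/6$. The total distributed is at most $n/3$.

It remains to check that each path, together with its ends, receives enough to pay for its two terms in $L_u(x^*)$.

If both ends have $u$-links, each term equals $1/6$. The path contains a $u$-link, which supplies $1/3$.

If neither end has a $u$-link, an end of type (ii), (iii) or (iv) has term $1/3$, $1/6$ or $0$, respectively. This is exactly what that end receives.

If exactly one end has a $u$-link, that end has term $1/4$, and its link supplies $1/3$. This suffices when the other end has type (iv). Otherwise the other end has term $1/4$ and receives at least $1/6$, and $1/4+1/4=1/3+1/6$.
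\end{proof}

\subsection{Performance of the Algorithm}

\begin{algorithm}[h]
\caption{Coloring a multiforest with at most two edges per bin}\label{alg:pairs}
\begin{algorithmic}[1]
\State Decompose the links of every bundle into alternating paths and cycles.
\State Choose an arbitrary winner for each cycle.
\State Round the point $x^*$ of \eqref{eq:frac} by Lemma~\ref{lem:round} to obtain a winner for each path.
\State Form the local partitions $\Pi_u$, and color the edges by Lemma~\ref{lem:glue}.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
The variable of a path in $E_{uv}$ appears only in $L_u$ and $L_v$. By \eqref{eq:g}, each of the two ends contributes $0$ or $\pm1/2$ to its coefficient in either function. Lemma~\ref{lem:round} therefore applies. For the resulting integral choice $\hat x$, Lemmas~\ref{lem:charge} and~\ref{lem:budget} give
\[
|\Pi_u|\le n+L_u(\hat x)<n+L_u(x^*)+1\le\frac{4n}{3}+1 .
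\]
Since $|\Pi_u|$ is an integer, it is at most $\lceil4n/3\rceil$. Lemma~\ref{lem:glue} supplies the coloring. Every step of Algorithm~\ref{alg:pairs} takes polynomial time.
\end{proof}

The numbers $\lfloor(4n+1)/3\rfloor$ and $\lceil4n/3\rceil$ are equal unless $n\equiv1\pmod3$, in which case they differ by one. For $n\not\equiv1\pmod3$, Theorems~\ref{thm:lower} and~\ref{thm:pairs} thus give the exact worst case for multiforests with weights above $1/3$.

\section{Forests with Arbitrary Weights}\label{sec:general}

When bins may hold many edges, the disagreement within a bundle no longer splits into paths. Instead, we let each vertex pack about half of its edges as it wishes, and make it accept its neighbors' grouping of the other half.

\begin{theorem}\label{thm:general}
For $n\ge2$, every $n$-packable multiforest has a proper coloring with $3n/2+O(\log n)$ colors.
\end{theorem}

We use one result on bin packing. For items of sizes $a_1,\dots,a_t\in(0,1]$, a \emph{configuration} is a vector $p\in\mathbb Z_{\ge0}^t$ with $\sum_j p_ja_j\le1$. The \emph{configuration LP} minimizes $\sum_p\lambda_p$ subject to $\lambda\ge0$ and $\sum_p\lambda_pp_j\ge1$ for every $j$.

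\begin{lemma}[Hoberg and Rothvoss \cite{hoberg}]\label{lem:hr}
There is an absolute constant $C$ such that every bin packing instance whose configuration LP has value $\ell$ can be packed into at most $\ell+C\log(\ell+2)$ bins.
\end{lemma}

For the rest of the section, let $h=\lceil n/2+1+C\log(n+2)\rceil$.

\subsection{Dividing the Edges}

Grouping the edges at a vertex in sorted order is a standard device for Clos networks; see \cite{melen,du}. We use groups of two.

\begin{lemma}\label{lem:split}
The edges of an $n$-packable bipartite multigraph can be partitioned into sets $E_1$ and $E_2$ so that each $\delta(v)\cap E_i$ fits into $h$ bins.
\end{lemma}

\begin{proof}
At each vertex, sort the edges by nonincreasing weight. Pair the first with the second, the third with the fourth, and so on. Each edge is paired at most once on each side of the bipartition, so the pairs form paths and even cycles on $E$. Hence there is a partition $E=E_1\cup E_2$ that separates every pair.

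Fix $v$ and $i$. If $\delta(v)\cap E_i$ is empty there is nothing to prove. Otherwise list it in the sorted order as $e_1,\dots,e_t$. For $1\le j<t$, both edges of the $j$th pair at $v$ are at least as heavy as $e_{j+1}$. In an $n$-bin packing of $\delta(v)$, replace these two edges by two copies of $e_{j+1}$, and discard all edges not replaced. This packs two copies of $\{e_2,\dots,e_t\}$ into $n$ bins.

Giving each of these bins the coefficient $1/2$ shows that the configuration LP of $\{e_2,\dots,e_t\}$ has value at most $n/2$. Apply Lemma~\ref{lem:hr} and add one bin for $e_1$.
\end{proof}

\subsection{Packing the Neighbors' Groups}

\begin{lemma}\label{lem:labels}
Suppose that labeled items of sizes in $(0,1]$ have total size at most $h$, and that each label occurs at most $h$ times. Then the items can be packed into $2h$ bins so that no bin contains two items with the same label.
\end{lemma}

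\begin{proof}
Insert the items in nonincreasing order of size, each into any bin that can accept it. Suppose that an item of size $a$ cannot be inserted. Then all $2h$ bins are nonempty, so each has load at least $a$. If $a>1/2$, the total load exceeds $h$, a contradiction.

Suppose that $a\le1/2$. At most $h-1$ bins contain the item's label, so at least $h+1$ bins have load greater than $1-a$. Choose $h$ of them. Each of the other $h$ bins has load at least $a$. The total load exceeds $h(1-a)+ha=h$, which is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Fix a bipartition into left and right vertices, and apply Lemma~\ref{lem:split}. Say that an edge of $E_1$ is \emph{owned} by its left endpoint and an edge of $E_2$ by its right endpoint. Each vertex packs the edges it owns into at most $h$ bins. A \emph{block} is a nonempty intersection of one of these bins with a bundle. The blocks partition $E$, and each is feasible.

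At a vertex $v$, regard each incident block owned by a neighbor as one item, labeled by that neighbor. A neighbor contributes at most one such block per bin, so each label occurs at most $h$ times. The union of these blocks is one of the sets $\delta(v)\cap E_i$, so their total weight is at most $h$. By Lemma~\ref{lem:labels}, they fit into $2h$ further bins with no repeated label in a bin.

The two collections of bins form a local partition $\Pi_v$ with at most $3h$ parts. Two parallel edges share a part of $\Pi_v$ exactly when they belong to the same block, so these partitions are consistent. Lemma~\ref{lem:glue} gives a proper coloring with $3h=3n/2+O(\log n)$ colors.
\end{proof}

\section{Conclusions and Open Questions}

A multirate rearrangeable Clos network with $r\ge n$ needs at least $\lfloor(4n+1)/3\rfloor$ middle switches. The obstruction already occurs for forests of requests with bandwidths near $1/2$, and for forests with bandwidths above $1/3$ the constant $4/3$ is optimal.

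Three questions remain. The first is whether $(4/3+o(1))n$ colors suffice for all bipartite multigraphs. By Theorem~\ref{thm:pairs}, a larger lower bound would need cycles in the underlying graph or bins with at least three edges. The second is the optimal constant for multiforests with arbitrary weights, which lies in $[4/3,3/2]$. The third is whether the extra color in Theorem~\ref{thm:pairs} is ever needed when $n\equiv1\pmod3$.

\begin{thebibliography}{99}

\bibitem{chungross} S.-P. Chung and K. W. Ross. On nonblocking multirate interconnection networks. \emph{SIAM Journal on Computing}, 20(4):726--736, 1991.

\bibitem{clos} C. Clos. A study of non-blocking switching networks. \emph{Bell System Technical Journal}, 32(2):406--424, 1953.

\bibitem{correa} J. R. Correa and M. X. Goemans. Improved bounds on nonblocking 3-stage Clos networks. \emph{SIAM Journal on Computing}, 37(3):870--894, 2007.

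\bibitem{du} D.-Z. Du, B. Gao, F. K. Hwang and J. H. Kim. On multirate rearrangeable Clos networks. \emph{SIAM Journal on Computing}, 28(2):463--470, 1998.

\bibitem{feige} U. Feige and M. Singh. Edge coloring and decompositions of weighted graphs. In \emph{Proceedings of ESA}, 2008.

\bibitem{ferreira} M. Ferreira, N. Atre, J. Sherry, M. Dinitz and J. L. Sobrinho. Minimum congestion routing of unsplittable flows in data-center networks. arXiv:2505.03908, 2025.

\bibitem{gajjala} R. Gajjala and A. Khan. Asymptotically optimal weighted edge colorings via local bin packing. arXiv:2611.03190, 2026.

\bibitem{hoberg} R. Hoberg and T. Rothvoss. A logarithmic additive integrality gap for bin packing. In \emph{Proceedings of SODA}, 2017.

\bibitem{khan} A. Khan and M. Singh. On weighted bipartite edge coloring. In \emph{Proceedings of FSTTCS}, 2015.

\bibitem{lst} J. K. Lenstra, D. B. Shmoys and \'E. Tardos. Approximation algorithms for scheduling unrelated parallel machines. \emph{Mathematical Programming}, 46:259--271, 1990.

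\bibitem{melen} R. Melen and J. S. Turner. Nonblocking multirate networks. \emph{SIAM Journal on Computing}, 18(2):301--313, 1989.

\bibitem{ngovu} H. Q. Ngo and V. H. Vu. Multirate rearrangeable Clos networks and a generalized edge-coloring problem on bipartite graphs. \emph{SIAM Journal on Computing}, 32(4):1040--1049, 2003.

\bibitem{sannyasi} D. Sannyasi. Improved approximation algorithms for weighted edge coloring of graphs. arXiv:2012.15056, 2020.

\end{thebibliography}
\end{document}
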